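\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathcal I}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\e}{\epsilon}
\DeclareMathOperator*{\Avg}{Avg}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Pointwise convergence without strictly ergodic models]
{Pointwise convergence of some multiple averages without strictly ergodic models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Donoso and Sun that, for commuting
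measure preserving transformations $T_1,\ldots,T_d$ and bounded functions
$f_1,\ldots,f_d$, the averages
\[
\frac1{N^{d+1}}\sum_{0\le n,m_1,\ldots,m_d<N}\ \prod_{i=1}^d
f_i(T_i^nT_1^{m_1}\cdots T_d^{m_d}x)
\]
converge almost everywhere. We also give short proofs of their companion
results: the pointwise convergence of cubic averages, the description of the
$L^2$-limit of $\frac1N\sum_{n<N}\prod_i f_i(T_i^nx)$ by ergodic measures, and
the pointwise convergence of this last average in distal systems.

The argument adapts a coupling method of Austin from norm convergence to
pointwise convergence. It needs no strictly ergodic model, no sated or magic
extension, and no multiple recurrence theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Pointwise convergence for multiple averages}
Consider commuting invertible measure preserving transformations
$T_1,\ldots,T_d$ of a standard probability space $(X,\cX,\mu)$. We call this a
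\emph{system}. For $f_1,\ldots,f_d\in L^\infty(\mu)$, the averages
\begin{equation}\label{eq:multiple}
\frac1N\sum_{n=0}^{N-1}f_1(T_1^nx)\cdots f_d(T_d^nx)
\end{equation}
converge in $L^2(\mu)$ by a theorem of Tao \cite{Tao}, which was reproved by
Austin \cite{Aus10} and Host \cite{Host} and extended to nilpotent groups by
Walsh \cite{Walsh}. Their almost everywhere convergence is a long-standing
problem. Bourgain \cite{Bou} settled the case of two powers of one
transformation. Huang, Shao and Ye \cite{HSY} treated $T_i=T^i$ when the system
is distal, and in every ergodic system after an additional averaging.

Donoso and Sun \cite{DS} obtained the analogous results for commuting
transformations. The purpose of this article is to give simpler proofs of the
four main theorems of their paper. The first one concerns the additional
averaging.

\begin{thm}[Donoso--Sun]\label{thm:averaged}
In every system and for all $f_1,\ldots,f_d\in L^\infty(\mu)$, the limit
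\[
\lim_{N\to\infty}\frac1{N^{d+1}}\sum_{0\le m_1,\ldots,m_d<N}\ \sum_{0\le n<N}\
\prod_{i=1}^d f_i(T_i^nT_1^{m_1}\cdots T_d^{m_d}x)
\]
exists for $\mu$-a.e.\ $x$.
\end{thm}

The next two concern the averages \eqref{eq:multiple} themselves.

\begin{thm}[Donoso--Sun]\label{thm:measures}
Every system carries a measurable family $(\mu_x^F)_{x\in X}$ of probability
measures on $X^d$, almost all of them invariant and ergodic under
$T_1\times\cdots\times T_d$, such that for all $f_1,\ldots,f_d\in L^\infty(\mu)$
the $L^2$-limit of \eqref{eq:multiple} is the function
$x\mapsto\int f_1\otimes\cdots\otimes f_d\,d\mu_x^F$.
\end{thm}

\begin{thm}[Donoso--Sun]\label{thm:distal}
In an ergodic distal system, the averages \eqref{eq:multiple} converge
$\mu$-a.e.\ for all $f_1,\ldots,f_d\in L^\infty(\mu)$.
\end{thm}

Earlier cases of Theorem \ref{thm:distal} appear in \cite{Les,HSY,DS2}.

\subsection{Pointwise convergence for cubic averages}
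Averages along cubes converge in norm for commuting transformations
\cite{Aus10,Chu}. Pointwise convergence was obtained for a single
transformation in \cite{Assani,CF,HSY0}, for two commuting transformations in
\cite{DS1}, and in general in \cite{DS}. Write $[d]=\{1,\ldots,d\}$.

\begin{thm}[Donoso--Sun]\label{thm:cubic}
In every system and for all $f_\e\in L^\infty(\mu)$,
$\emptyset\ne\e\subseteq[d]$, the limit
\[
\lim_{N\to\infty}\frac1{N^d}\sum_{0\le m_1,\ldots,m_d<N}\
\prod_{\emptyset\ne\e\subseteq[d]}f_\e\Bigl(\prod_{i\in\e}T_i^{m_i}x\Bigr)
\]
exists for $\mu$-a.e.\ $x$.
\end{thm}

\subsection{Methods and paper organization}
For general $d$, the only earlier proofs of these theorems known to us are those
of \cite{DS}. There, Theorem \ref{thm:averaged} is proved by passing to an
ergodic sated extension, building compatible strictly ergodic models for a
lattice of its factors with the Weiss--Rosenthal theorem, and applying the
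multiple recurrence theorem. The other three results also use Host's seminorms
and magic extensions. Here we use only the classical mean and pointwise ergodic
theorems, the Hahn--Banach theorem and standard measure theory.

Our starting point is Austin's proof \cite{Aus15} of Walsh's theorem, which is
the closest earlier argument. He considers \emph{basic functions}, modeled on
the reducible functions of \cite{Walsh}. These are conditional expectations of
structured functions on an extension. He shows that they converge in norm by
induction, and he handles their orthogonal complement by a weak limit of
couplings. The first half of Definition \ref{def:basic} and the scheme of
Proposition \ref{prop:dense} are adapted from his paper; see \cite{Gow} for
this use of the Hahn--Banach theorem. We add two observations that make the
method pointwise.
\begin{enumerate}
\item[(a)] Conditional expectation preserves bounded a.e.\ convergence, so the
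induction for basic functions holds pointwise.
\item[(b)] A function orthogonal to the basic functions has small expected cut
norm, in the spirit of Frieze and Kannan \cite{FK}, on some \emph{fixed} box.
The averages in Theorems \ref{thm:averaged} and \ref{thm:cubic} are then
dominated by ordinary ergodic averages of a function with small integral.
\end{enumerate}

For Theorem \ref{thm:distal} we climb a tower of isometric extensions, as in
\cite{Les,HSY,DS2,DS}. We start from a factor generated by basic functions, so
the system need not be enlarged, and each step is one application of van der
Corput's inequality on the fibers. Theorem \ref{thm:measures} is not needed for
this. It follows at once from the uniformity of norm convergence in the
position of the averaging interval.

Section \ref{sec:prelim} fixes notation and Section \ref{sec:basic} proves the
decomposition behind (a) and (b). Sections \ref{sec:cubic}, \ref{sec:averaged}
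and \ref{sec:distal} do not depend on one another. They contain the proofs of
Theorem \ref{thm:cubic}, of Theorem \ref{thm:averaged}, and of Theorems
\ref{thm:measures} and \ref{thm:distal}, respectively.

\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Systems and extensions}
Systems are not assumed ergodic. By multilinearity we may take all functions
real valued. For $m\in\Z^d$ put $T^m=T_1^{m_1}\cdots T_d^{m_d}$ and
$T^mf=f\circ T^m$. We write $e_1,\ldots,e_d$ for the standard basis of $\Z^d$,
$Q_N=\{0,\ldots,N-1\}^d$, and $\Avg$ for the average over a finite set. A
subscript $n<N$ means $0\le n<N$.

We may always suppose that $X$ is compact metric and the $T_i$ are
homeomorphisms: identify $X$ with a Borel subset of $[0,1]$ and send $x$ to
$(T^mx)_m\in[0,1]^{\Z^d}$.

An \emph{extension} of $X$ is a system $Y$ with a measure preserving map
$Y\to X$ that intertwines the two actions. We use the letters $T_i$ in both
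systems and regard functions on $X$ as functions on $Y$. The conditional
expectation $\E(\,\cdot\mid X)$ commutes with each $T^m$ and with
multiplication by bounded functions on $X$. For joinings, disintegrations and
relatively independent products, see \cite{Glas}.

\subsection{Almost everywhere convergence}
We use the pointwise ergodic theorem of Birkhoff and Wiener in the following
form \cite[Chapter 6]{Kre}: in every system and for every $f\in L^\infty(\mu)$,
the averages $\Avg_{m\in Q_N}T^mf$ converge a.e., and the limit has the same
integral as $f$. We also need two standard facts.

\begin{lem}\label{lem:closed}
Let $A_N\colon L^\infty(\mu)\to L^\infty(\mu)$ be linear maps such that
$\int\limsup_N|A_Nf|\,d\mu\le C\|f\|_1$ for all $f$. If $A_Ng$ converges a.e.\
for every $g$ in a set $D\subseteq L^\infty(\mu)$, then $A_Nf$ converges a.e.\
for every bounded $f$ in the $L^1$-closure of the span of $D$.
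\end{lem}

\begin{proof}
For $g$ in the span of $D$, the integral of $\limsup_{N,N'}|A_Nf-A_{N'}f|$ is
at most $2C\|f-g\|_1$.
\end{proof}

\begin{lem}\label{lem:descent}
If a uniformly bounded sequence $G_N$ on an extension of $X$ converges a.e.,
then so does $\E(G_N\mid X)$.
\end{lem}

\begin{proof}
This is the dominated convergence theorem for conditional expectations.
\end{proof}

\section{Basic and uniform functions}\label{sec:basic}

Let $S\subseteq\Z^d$ be finite and nonempty. An \emph{$S$-weight} is a product
$w=\prod_{v\in S}w_v$, where $w_v\colon\Z^d\to[-1,1]$ satisfies
$w_v(m+v)=w_v(m)$ for all $m$. Translates and negatives of $S$-weights are
$S$-weights. For bounded $f$ and $L\ge1$, define the \emph{cut norm} of $f$
along the orbit of $x$ by
\[
c_Lf(x)=\sup_w\ \Avg_{h\in Q_L}f(T^hx)\,w(h),
\]
the supremum being over all $S$-weights. Countably many weights suffice to
compute it, so $c_Lf$ is measurable. It is also bounded and nonnegative.

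For every $S$-weight $w$ and all $x$, $L$ and $N$, we have
\begin{equation}\label{eq:tile}
\Bigl|\Avg_{m\in Q_N}f(T^mx)\,w(m)\Bigr|
\le\Avg_{m\in Q_N}c_Lf(T^mx)+\frac{2dL}{N}\sup|f|.
\end{equation}
Indeed, replacing $m$ by $m+h$ with $h\in Q_L$ changes the average on the left
by at most the last term. Now average over $h$, and use that
$h\mapsto\pm w(m+h)$ are $S$-weights.

\begin{defn}\label{def:basic}
A function $f\in L^\infty(\mu)$ is \emph{$S$-basic} if
\[
f=\E\Bigl(\prod_{v\in S}u_v\Bigm|X\Bigr)
\]
for some extension $Y$ of $X$ and some bounded functions $u_v$ on $Y$ with
$T^vu_v=u_v$. It is \emph{$S$-uniform} if $\inf_L\int c_Lf\,d\mu=0$.
\end{defn}

The extension $Y$ is allowed to depend on $f$.

\begin{prop}\label{prop:dense}
The $S$-basic and the $S$-uniform functions together span a dense subspace of
$L^1(\mu)$.
\end{prop}

\begin{proof}
We show that any $f\in L^\infty(\mu)$ orthogonal to all $S$-basic functions is
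$S$-uniform. A bounded function orthogonal to both classes is then orthogonal
to itself, and the Hahn--Banach theorem gives the proposition.

Let $\Omega$ be the compact metrizable space of tuples $\omega=(w_v)_{v\in S}$
as in the definition of a weight. Let $\Z^d$ act on $X\times\Omega$ by
$T^m(x,(w_v)_v)=(T^mx,(w_v(\cdot+m))_v)$. The function $u_v(x,\omega)=w_v(0)$ is
continuous and $T^v$-invariant. Put $U=\prod_vu_v$, so that
$U(T^h(x,\omega))=\prod_vw_v(h)$.

Fix a dense sequence in $\Omega$, and let $\omega_L(x)$ be its first term whose
weight comes within $1/L$ of the supremum defining $c_Lf(x)$. The probability
measure
\[
\lambda_L=\Avg_{h\in Q_L}\int\delta_{T^h(x,\omega_L(x))}\,d\mu(x)
\]
has first marginal $\mu$, is moved by at most $2/L$ in total variation by each
$T_i$, and satisfies
\[
\int c_Lf\,d\mu\le\int fU\,d\lambda_L+\frac1L.
\]
Pass to a subsequence along which $\lambda_L$ converges weakly to a measure
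$\lambda$. Then $(X\times\Omega,\lambda)$ is an extension of $X$, so
$\E_\lambda(U\mid X)$ is $S$-basic. Along this subsequence,
\[
\int fU\,d\lambda_L\longrightarrow\int fU\,d\lambda
=\int f\cdot\E_\lambda(U\mid X)\,d\mu=0.
\]
The convergence holds although $f$ need not be continuous, since replacing $f$
by a continuous $f'$ changes each integral by at most $\|f-f'\|_{L^1(\mu)}$.
Hence $f$ is $S$-uniform.
\end{proof}

\section{Pointwise convergence of cubic averages}\label{sec:cubic}

This section contains the proof of Theorem \ref{thm:cubic}. For
$\sigma\subseteq[d]$ and $m\in\Z^d$, put $m_\sigma=\sum_{j\in\sigma}m_je_j$. Let
$X_\sigma$ be the system obtained from $X$ by replacing $T_i$ with the identity
for $i\notin\sigma$. Its action is $m\mapsto T^{m_\sigma}$.

\begin{lem}\label{lem:slice}
Let $\sigma\ne\emptyset$ and $S=\{e_j:j\in\sigma\}$. A function that is
$S$-uniform in $X$ is $S$-uniform in $X_\sigma$.
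\end{lem}

\begin{proof}
The conditions defining an $S$-weight do not link distinct cosets of the
subgroup generated by $S$. So the supremum defining $c_Lf$ can be taken
separately on each coset, which gives
\[
c_Lf=\Avg_{h\in Q_L}T^{h-h_\sigma}\gamma,\qquad\text{where}\quad
\gamma(x)=\sup_w\Avg_{h\in Q_L}f(T^{h_\sigma}x)\,w(h_\sigma).
\]
Thus $\int c_Lf\,d\mu=\int\gamma\,d\mu$, and $\gamma$ is the same for $X$ and
for $X_\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cubic}]
Let $\mathcal E$ be a nonempty family of subsets of $[d]$ that is closed under
taking subsets. We show by induction on $|\mathcal E|$ that
\[
\Avg_{m\in Q_N}\prod_{\e\in\mathcal E}T^{m_\e}f_\e
\]
converges a.e., in every system and for all bounded $f_\e$. The theorem is the
case where $\mathcal E$ contains all subsets and $f_\emptyset=1$.

The case $\mathcal E=\{\emptyset\}$ is trivial. Otherwise choose a maximal
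$\sigma\in\mathcal E$ and put $S=\{e_j:j\in\sigma\}$. Fix the functions $f_\e$
with $\e\ne\sigma$, normalized so that $|f_\e|\le1$, and write $C_Nf$ for the
average with $f_\sigma=f$. Since $|C_Nf|\le\Avg_{m\in Q_N}T^{m_\sigma}|f|$,
Lemma \ref{lem:closed} applies. By Proposition \ref{prop:dense}, we may assume
that $f$ is $S$-basic or $S$-uniform.

Suppose that $f=\E(\prod_{j\in\sigma}u_j\mid X)$ with $T_ju_j=u_j$. Then
\[
C_Nf=\E\Bigl(\Avg_{m\in Q_N}\ \prod_{j\in\sigma}T^{m_{\sigma\setminus\{j\}}}u_j
\prod_{\e\in\mathcal E\setminus\{\sigma\}}T^{m_\e}f_\e\Bigm|X\Bigr).
\]
After $u_j$ is absorbed into $f_{\sigma\setminus\{j\}}$, as in \cite{Chu,DS},
the inner average is one for the family $\mathcal E\setminus\{\sigma\}$. It
converges a.e.\ by induction, and so does $C_Nf$ by Lemma \ref{lem:descent}.

Suppose that $f$ is $S$-uniform. Each $\e\in\mathcal E\setminus\{\sigma\}$ omits
some $j\in\sigma$, so $m\mapsto\prod_{\e\ne\sigma}f_\e(T^{m_\e}x)$ is an
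$S$-weight. Apply \eqref{eq:tile} and the pointwise ergodic theorem in
$X_\sigma$. With $c_L$ computed in that system, we get
$\int\limsup_N|C_Nf|\,d\mu\le\int c_Lf\,d\mu$ for every $L$. By Lemma
\ref{lem:slice}, $C_Nf\to0$ a.e.
\end{proof}

\section{Pointwise convergence of averaged multiple averages}\label{sec:averaged}

We now apply Proposition \ref{prop:dense} with a different set of directions.

\begin{proof}[Proof of Theorem \ref{thm:averaged}]
We show by induction on $k\le d$ that
\[
B_N(f_1,\ldots,f_k)=\Avg_{n<N}\ \Avg_{m\in Q_N}\ \prod_{i=1}^kT^{m+ne_i}f_i
\]
converges a.e., in every system and for all bounded $f_i$. Fix
$f_1,\ldots,f_{k-1}$, normalized so that $|f_i|\le1$. Since
$Q_N+ne_k\subseteq Q_{2N}$ for $n<N$, the pointwise ergodic theorem gives
\begin{equation}\label{eq:dom}
\int\limsup_{N\to\infty}\ \Avg_{n<N}\ \Avg_{m\in Q_N}T^{m+ne_k}|g|\,d\mu
\le2^d\|g\|_1
\end{equation}
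for all bounded $g$. By Lemma \ref{lem:closed}, it is therefore enough to treat
a set of functions $f_k$ whose span is dense in $L^1(\mu)$.

For $k=1$, use the bounded $T_1$-invariant functions and the functions $g-T_1g$
with $g$ bounded. For the former, the claim is the pointwise ergodic theorem.
For the latter, the sum over $n$ telescopes and $B_N\to0$.

For $k\ge2$, use the $S$-basic and $S$-uniform functions, where
$S=\{e_i-e_k:i<k\}$. If $f_k=\E(u_1\cdots u_{k-1}\mid X)$ with $T_ku_i=T_iu_i$,
then
\[
B_N(f_1,\ldots,f_k)=\E\bigl(B_N(f_1u_1,\ldots,f_{k-1}u_{k-1})\bigm|X\bigr),
\]
which converges a.e.\ by induction and Lemma \ref{lem:descent}.

If $f_k$ is $S$-uniform, exchange the names of the summation variables $n$ and
$m_k$. This gives
\[
B_N(f_1,\ldots,f_k)(x)=\Avg_{n<N}\ \Avg_{m\in Q_N}f_k(T^mT_k^nx)
\prod_{i<k}f_i\bigl(T^{m+m_k(e_i-e_k)}T_k^nx\bigr).
\]
The vector $m+m_k(e_i-e_k)$ does not change when $e_i-e_k$ is added to $m$. So
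for fixed $n$ and $x$, the product over $i<k$ is an $S$-weight in $m$. Apply
\eqref{eq:tile} at each point $T_k^nx$, and then \eqref{eq:dom} with
$g=c_Lf_k$. We obtain
\[
\int\limsup_{N\to\infty}|B_N(f_1,\ldots,f_k)|\,d\mu
\le2^d\inf_L\int c_Lf_k\,d\mu=0.\qedhere
\]
\end{proof}

\section{The $L^2$-limit of multiple averages and convergence in distal systems}
\label{sec:distal}

It remains to prove Theorems \ref{thm:measures} and \ref{thm:distal}. For a
finite interval $I\subseteq\Z$, put
\[
A_I(f_1,\ldots,f_d)=\Avg_{n\in I}\prod_{i=1}^dT_i^nf_i,\qquad A_N=A_{[0,N)}.
\]
Throughout this section, $\tau=T_1\times\cdots\times T_d$ and
$\Phi=f_1\otimes\cdots\otimes f_d$, and \emph{basic} means $S$-basic for
$S=\{e_1-e_d,\ldots,e_{d-1}-e_d,e_d\}$. Thus a basic function has the form
$f_d=\E(u_1\cdots u_d\mid X)$, where $T_du_i=T_iu_i$ for $i<d$ and $T_du_d=u_d$.
For such a function,
\begin{equation}\label{eq:reduce}
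A_I(f_1,\ldots,f_d)
=\E\bigl(u_d\cdot A_I(f_1u_1,\ldots,f_{d-1}u_{d-1})\bigm|X\bigr).
\end{equation}

We use van der Corput's inequality. For vectors $a_n$ of norm at most $M$ in a
real Hilbert space,
\begin{equation}\label{eq:vdc}
\Bigl\|\Avg_{n\in I}a_n\Bigr\|^2
\le\Avg_{h,h'<H}\ \Avg_{n\in I}\langle a_{n+h},a_{n+h'}\rangle+\frac{4M^2H}{|I|}.
\end{equation}
To see this, replace $a_n$ by $\Avg_{h<H}a_{n+h}$, which moves the average by at
most $2MH/|I|$, and use the convexity of $\|\cdot\|^2$.

\subsection{The Furstenberg self-joining}
The next theorem is due to Tao \cite{Tao}, and in this uniform form to Austin
\cite{Aus10}. The extension $X^F$ and Lemma \ref{lem:char} also come from
\cite{Aus10}; see the exposition in \cite{dlR}. We need both of them later, and
with them the theorem takes only a few lines by the method of \cite{Aus15}, so
we include its proof.

\begin{thm}\label{thm:norm}
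For bounded $f_1,\ldots,f_d$, the averages $A_I(f_1,\ldots,f_d)$ converge in
$L^2(\mu)$ as $|I|\to\infty$.
\end{thm}

For $d=1$ this is the mean ergodic theorem. Let $d\ge2$ and assume it for $d-1$
transformations. Applied to the $T_iT_d^{-1}$ with $i<d$, it shows that
$\int A_I(f_1,\ldots,f_d)\,d\mu$ converges. Hence the measures
$\Avg_{n\in I}\int\delta_{\tau^n(x,\ldots,x)}\,d\mu(x)$ converge weakly to a
measure $\mu^F$ on $X^d$, the \emph{Furstenberg self-joining}. All these
measures have every marginal equal to $\mu$, so approximation by continuous
functions gives
\begin{equation}\label{eq:joining}
\int\Phi\,d\mu^F=\lim_{|I|\to\infty}\int A_I(f_1,\ldots,f_d)\,d\mu
\end{equation}
for all bounded $f_i$. The measure $\mu^F$ is invariant under $\tau$ and under
each $T_i^\Delta=T_i\times\cdots\times T_i$. Projection on the last coordinate
makes
\[
X^F=(X^d,\mu^F,T_1^\Delta,\ldots,T_{d-1}^\Delta,\tau)
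\]
an extension of $X$. Let $\I_\tau$ be its $\sigma$-algebra of $\tau$-invariant
sets.

\begin{lem}\label{lem:char}
If $f_d$ is orthogonal to all basic functions arising from the extension $X^F$,
then $\E(\Phi\mid\I_\tau)=0$. Consequently,
\[
\int\Phi\,d\mu^F=0\qquad\text{and}\qquad
\lim_{H\to\infty}\Avg_{h,h'<H}\int\tau^h\Phi\cdot\tau^{h'}\Phi\,d\mu^F=0.
\]
\end{lem}

\begin{proof}
Put $u_i(x_1,\ldots,x_d)=f_i(x_i)$ for $i<d$, and $u_d=\E(\Phi\mid\I_\tau)$. Then
$\tau u_i=T_i^\Delta u_i$ for $i<d$ and $\tau u_d=u_d$, so
\[
\|u_d\|_2^2=\int\Phi\,u_d\,d\mu^F=\int f_d\cdot\E(u_1\cdots u_d\mid X)\,d\mu=0.
\]
The last assertion follows from the mean ergodic theorem for $\tau$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:norm}]
Fix $f_1,\ldots,f_{d-1}$. The bounded functions $f_d$ for which $A_I$ converges
in $L^1$, or equivalently in $L^2$, form a subspace $W$ that is closed in
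$L^\infty(\mu)$ for the $L^1$-norm. It contains the basic functions, by
\eqref{eq:reduce} and induction. It also contains every bounded $f_d$ orthogonal
to them. Indeed, \eqref{eq:vdc} with $a_n=\prod_iT_i^nf_i$, together with
\eqref{eq:joining} and Lemma \ref{lem:char}, then gives $\|A_I\|_2\to0$. So a
bounded function orthogonal to $W$ lies in $W$ and vanishes. By the Hahn--Banach
theorem, $W=L^\infty(\mu)$.
\end{proof}

\begin{rem}
The average in Theorem \ref{thm:averaged} equals
$\Avg_{m\in Q_N}T^mA_N(f_1,\ldots,f_d)$. By Theorem \ref{thm:norm} and the mean
ergodic theorem, its limit in an ergodic system is the constant
$\int\Phi\,d\mu^F$.
\end{rem}

\subsection{Description of the $L^2$-limit}
The measures in Theorem \ref{thm:measures} come from a joining with one more
coordinate.

\begin{proof}[Proof of Theorem \ref{thm:measures}]
Let $\lambda$ be the Furstenberg self-joining of $(\mathrm{id},T_1,\ldots,T_d)$ on
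$X\times X^d$, and disintegrate it as $\lambda=\int\delta_x\times\mu_x^F\,d\mu(x)$.
Since $\lambda$ is invariant under $\mathrm{id}\times\tau$, almost every
$\mu_x^F$ is $\tau$-invariant. Let $\ell$ be the $L^2$-limit of
$A_I(f_1,\ldots,f_d)$. By \eqref{eq:joining},
$\int f_0\otimes\Phi\,d\lambda=\int f_0\ell\,d\mu$ for all bounded $f_0$. Hence
$\ell(x)=\int\Phi\,d\mu_x^F$ a.e.

To prove ergodicity, expand the square below and apply \eqref{eq:joining} to
each term:
\[
\int\Bigl\|\Avg_{h<H}\tau^h\Phi-\ell(x)\Bigr\|_{L^2(\mu_x^F)}^2d\mu(x)
=\lim_{N\to\infty}\Avg_{n<N}\bigl\|A_{[n,n+H)}(f_1,\ldots,f_d)-\ell\bigr\|_2^2.
\]
By Theorem \ref{thm:norm}, the right side tends to $0$ as $H\to\infty$. By the
mean ergodic theorem, the projection of $\Phi$ on the $\tau$-invariant functions
of $L^2(\mu_x^F)$ is therefore constant for a.e.\ $x$. Letting $\Phi$ run over a
countable family of products whose span is dense in $C(X^d)$, we conclude that
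almost every $\mu_x^F$ is ergodic.
\end{proof}

\subsection{Multiple averages in distal systems}
An ergodic system is \emph{distal} if it is reached from the one-point system by
a countable transfinite sequence of inverse limits and isometric extensions. An
isometric extension of $Y$ has the form $Y\times K/\Gamma$, where $K$ is a
compact metrizable group, $\Gamma$ is a closed subgroup, and
$T^m(y,k\Gamma)=(T^my,\rho(m,y)k\Gamma)$ for a cocycle $\rho$ with values in $K$.
We use only the following consequence, which makes sense without ergodicity.
All $\sigma$-algebras are taken modulo null sets.

\begin{defn}
A \emph{tower} for a system $X$ is a family of measurable maps
$p_\theta\colon X\to M_\theta$ into compact metric spaces, indexed by the
ordinals $\theta$ below a countable ordinal $\eta$, with the following
properties. Here $\cX_\theta$ is the $\sigma$-algebra generated by the $p_\xi$
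with $\xi<\theta$.
\begin{enumerate}
\item $\cX_\eta=\cX$.
\item For all $\theta<\eta$ and $m\in\Z^d$, we have
$p_\theta(T^mx)=\rho_{\theta,m}(x)\,p_\theta(x)$ a.e., where $\rho_{\theta,m}$ is
an $\cX_\theta$-measurable map into the isometry group of $M_\theta$.
\end{enumerate}
\end{defn}

By (2), every $\cX_\theta$ is invariant. An ergodic distal system has a tower:
take the successive $K/\Gamma$-coordinates, with $K$-invariant metrics. Any
joining of finitely many systems with towers has a tower, obtained by listing
the towers one after another.

We prove by induction on $d$ that \eqref{eq:multiple} converges a.e.\ in every
system with a tower. The case $d=1$ is Birkhoff's theorem. From now on, let
$d\ge2$, assume the assertion for $d-1$, and fix a system $X$ with a tower.

Call a $\sigma$-algebra $\cY\subseteq\cX$ \emph{good} if $A_N(f_1,\ldots,f_d)$
converges a.e.\ whenever all the $f_i$ are bounded and $f_d$ is $\cY$-measurable.
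By Birkhoff's theorem and Lemma \ref{lem:closed}, it suffices to check this for a
set of functions $f_d$ whose span is dense in $L^1(\cY)$.

\begin{lem}\label{lem:start}
There is a good invariant $\sigma$-algebra $\cZ$ for which every basic function
arising from $X^F$ is measurable.
\end{lem}

\begin{proof}
Call an extension $Y$ of $X$ \emph{admissible} if $(Y,T_1,\ldots,T_{d-1})$ has a
tower. The extension $X^F$ is admissible, because under its first $d-1$
transformations it is a self-joining of $(X,T_1,\ldots,T_{d-1})$. Let $D$ be the
set of basic functions arising from admissible extensions, and let $\cZ$ be the
$\sigma$-algebra it generates.

The set $D$ contains $1$ and is invariant under each $T^m$. It is also closed
under products. Indeed, the relatively independent product $Y\times_XY'$ of two
admissible extensions is a joining of them, hence admissible, and in it
\[
\E\Bigl(\prod_iu_i\Bigm|X\Bigr)\,\E\Bigl(\prod_iu_i'\Bigm|X\Bigr)
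=\E\Bigl(\prod_i(u_i\otimes u_i')\Bigm|X\Bigr).
\]
So $\cZ$ is invariant and, by the monotone class theorem, the span of $D$ is
dense in $L^1(\cZ)$. For $f_d\in D$, the averages converge a.e.\ by
\eqref{eq:reduce}, the induction hypothesis and Lemma \ref{lem:descent}.
\end{proof}

\begin{prop}\label{prop:lift}
Let $\theta<\eta$. If $\cY=\cZ\vee\cX_\theta$ is good, then so is
$\cZ\vee\cX_{\theta+1}$.
\end{prop}

\begin{proof}
Write $p=p_\theta$. Consider the functions $f=\psi\cdot(\varphi\circ p)$, where
$\psi$ is $\cY$-measurable, $|\psi|\le1$, and $\varphi$ is $1$-Lipschitz on
$M_\theta$. They span a dense subspace of $L^1(\cZ\vee\cX_{\theta+1})$. Since
$\cY$ is good, it suffices to show that $A_N(f_1,\ldots,f_d)\to0$ a.e.\ when
\[
f_d=f-\E(f\mid\cY)\qquad\text{and}\qquad|f_1|,\ldots,|f_{d-1}|\le1.
\]
Let $\mu=\int\kappa_x\,d\mu(x)$ be the disintegration of $\mu$ over $\cY$, and put
\[
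G_N(x,x')=\Avg_{n<N}f_1(T_1^nx)\cdots f_{d-1}(T_{d-1}^nx)\,f_d(T_d^nx').
\]
We must show that $G_N(x,x)\to0$ a.e.

\smallskip
\noindent\textbf{Claim.} $\|G_N(x,\cdot)\|_{L^2(\kappa_x)}\to0$ for a.e.\ $x$.
\smallskip

Let $a_n\in L^2(\kappa_x)$ be the $n$th term of $G_N(x,\cdot)$. Fix $h$ and $h'$,
and put $g_i=T_i^hf_i\cdot T_i^{h'}f_i$. Since $\cY$ is invariant, for a.e.\ $x$
we have
\[
\Avg_{n<N}\langle a_{n+h},a_{n+h'}\rangle
=A_N\bigl(g_1,\ldots,g_{d-1},\E(g_d\mid\cY)\bigr)(x).
\]
This converges a.e., because $\cY$ is good. By \eqref{eq:joining}, the integral
of its limit is
\[
\int g_1\otimes\cdots\otimes g_{d-1}\otimes\E(g_d\mid\cY)\,d\mu^F
=\int g_1\otimes\cdots\otimes g_d\,d\mu^F
=\int\tau^h\Phi\cdot\tau^{h'}\Phi\,d\mu^F.
\]
The first equality is Lemma \ref{lem:char} applied to $g_d-\E(g_d\mid\cY)$, which
is orthogonal to $L^2(\cZ)$. Now \eqref{eq:vdc} gives, for every $H$,
\[
\int\limsup_{N\to\infty}\|G_N(x,\cdot)\|_{L^2(\kappa_x)}^2\,d\mu(x)
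\le\Avg_{h,h'<H}\int\tau^h\Phi\cdot\tau^{h'}\Phi\,d\mu^F.
\]
As $f_d$ is also orthogonal to $L^2(\cZ)$, the right side tends to $0$ by Lemma
\ref{lem:char}. The claim follows.

\smallskip
To pass to the diagonal, note that for a.e.\ $x$ and all $n$,
\[
f_d(T_d^nx)=\psi(T_d^nx)\,\varphi\bigl(\rho_{\theta,ne_d}(x)\,p(x)\bigr)
-\E(f\mid\cY)(T_d^nx).
\]
The countably many maps $T_d^n\psi$, $\rho_{\theta,ne_d}$ and
$T_d^n\E(f\mid\cY)$ are $\cY$-measurable. So for a.e.\ $x$ and $\kappa_x$-a.e.\
$x'$, they take the same values at $x$ and at $x'$. Since
$\rho_{\theta,ne_d}(x)$ is an isometry, it follows that
\[
|G_N(x,x)-G_N(x,x')|\le\dist(p(x),p(x'))\qquad\text{for all }N.
\]
Moreover, for a.e.\ $x$ the point $p(x)$ lies in the support of $p_*\kappa_x$.
This holds because $\kappa_x$-a.e.\ $x'$ satisfies both $\kappa_{x'}=\kappa_x$
and $p(x')\in\operatorname{supp}p_*\kappa_x$. Thus for every $\delta>0$ the set
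$B=\{x':\dist(p(x),p(x'))<\delta\}$ has $\kappa_x(B)>0$. Averaging over
$x'\in B$ gives
\[
|G_N(x,x)|\le\delta+\kappa_x(B)^{-1/2}\,\|G_N(x,\cdot)\|_{L^2(\kappa_x)}.
\]
Let $N\to\infty$ and then $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:distal}]
We check by transfinite induction that $\cZ\vee\cX_\theta$ is good for every
$\theta\le\eta$. The case $\theta=0$ is Lemma \ref{lem:start}, and the successor
step is Proposition \ref{prop:lift}. At a limit ordinal $\theta$, the union of
the spaces $L^\infty(\cZ\vee\cX_\xi)$ with $\xi<\theta$ is dense in
$L^1(\cZ\vee\cX_\theta)$. Hence $\cX=\cZ\vee\cX_\eta$ is good, which completes
the induction on $d$.
\end{proof}

\end{document}
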